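\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Cbb}{\mathbb C}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{nota}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}

\begin{document}

\title[Lattice actions with dominated splitting]{A short proof of global rigidity for higher rank lattice actions with dominated splitting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a lattice in $\SL(n,\R)$, $n\ge3$, in $\Sp(2n,\R)$, $n\ge2$, or in $\SO(n,n)$, $n\ge5$, act by volume preserving $C^1$ diffeomorphisms on a closed manifold of the same dimension as the defining representation. H.~Lee proved that if one element admits a dominated splitting, then some element is Anosov and the manifold is a torus or, for the last two groups, possibly an infra-torus. We give a short proof that treats the three groups together. The new step uses the mean ergodic theorem to show that the coframe coming from cocycle superrigidity is closed. It replaces the Franks--Newhouse and Brin--Manning theorems and gives more: the manifold is always a torus, and the action is $C^1$ conjugate to an affine action.
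\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper gives a short proof of a global rigidity theorem of Lee \cite{Lee} for actions of higher rank lattices. Manifolds are smooth, closed and, unless we say otherwise, connected. A volume is a measure with a positive continuous density. Here is a sample of what the proof yields.

\begin{coro}\label{intro:coro}
Let a lattice in $\Sp(2n,\R)$, $n\ge2$, act on a $2n$-manifold $M$ by volume preserving $C^1$ diffeomorphisms, one of which admits a dominated splitting. Then there is a $C^1$ diffeomorphism from $M$ to a torus that makes the action affine.
\end{coro}

In this situation \cite{Lee} shows that $M$ is a torus or an infra-torus, and obtains a topological conjugacy under an additional lifting hypothesis. The proof there has two halves, and we simplify both.

\begin{enumerate}
\item The first half shows that the measurable frame given by cocycle superrigidity is continuous up to sign. In \cite{Lee} this is done by studying degenerating sequences in Grassmannians, with separate general position lemmas for symplectic and quadratic forms. We use instead that the translates of one projection generate the full matrix algebra, which bounds the frame at once.
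\item The second half identifies the manifold. In \cite{Lee} a theorem of Prasad and Rapinchuk \cite{PR} provides Anosov elements with special spectra. One then applies the Franks--Newhouse theorem \cite{Fra,New} or, depending on the group, the Brin--Manning theorem \cite{BM}, which rests on Gromov's theorem on polynomial growth. We use none of these. A one-page averaging argument shows that the dual coframe is closed, and integrating the coframe gives the torus and the conjugacy together.
\end{enumerate}

Apart from textbook material, the proof uses only cocycle superrigidity, the Borel density theorem and Moore's ergodicity theorem.

We now describe earlier work and what we take from it. On tori and nilmanifolds, global rigidity of lattice actions with an Anosov element was proved under various hypotheses by Katok, Lewis and Zimmer \cite{KLZ}, by Margulis and Qian \cite{MQ}, and by Brown, Rodriguez Hertz and Wang \cite{BRHW}. The plan of comparing the superrigidity frame with the translates of a continuous splitting comes from \cite{KLZ} and \cite{Lee}. When the manifold is not specified, there are results of Feres \cite{Fer} for actions preserving a connection, and of Feres and Labourie \cite{FL} and Goetze and Spatzier \cite{GS} under stronger hyperbolicity. Brown and Lee \cite{BL} treat smooth actions with positive entropy, and Rodriguez Hertz and Wang \cite{RHWa,RHWb} treat analytic actions.

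The closest recent work is that of Lee and Maldonado \cite{LM}, who classify volume preserving Anosov actions of lattices in higher rank simple groups in every dimension. They assume an Anosov element and $C^{2+\text{H\"older}}$ regularity, so their theorem does not contain Lee's. The idea of passing from invariant subbundles to the algebra generated by their projections appears in \cite[Section 3]{LM}, and we claim no novelty for it. It becomes especially short here because of Lemma \ref{lem:alg}. To identify the manifold, \cite[Sections 4--7]{LM} construct an invariant connection and modify it to a flat one. This uses second derivatives of the action. For $C^1$ actions, combining \cite{LM} with \cite{Lee} therefore leaves the second half above unchanged.

Our main contribution is Proposition \ref{prop:closed}, which replaces that half. For a smooth equivariant frame it is classical that the weights of the representation can force the brackets to vanish. Our frame is only continuous, so it has no brackets to compute. Proving that a continuous invariant form is closed by comparing the growth of lengths and areas is a known device for Anosov flows; see \cite{Ghys,Sim}. For $\Sp(2n,\R)$ and $\SO(n,n)$, areas always grow at least as fast as lengths, and averaging is what handles the case of equality.

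\subsection{Statement of the main theorem}

\begin{nota}\label{nota}
Let $\Gamma$ be a lattice in $G$ and let $M$ be a manifold of dimension $m$, in one of the following cases.
\begin{enumerate}
\item[\textbf{SL}.] $G=\SL(n,\R)$, $n\ge3$, and $m=n$.
\item[\textbf{Sp}.] $G=\Sp(2n,\R)$, $n\ge2$, and $m=2n$.
\item[\textbf{SO}.] $G=\SO(n,n)$, $n\ge5$, and $m=2n$.
\end{enumerate}
\end{nota}

The last two groups are the subgroups of $\SL(2n,\R)$ preserving the bilinear forms with matrices
$\left[\begin{smallmatrix}0&I\\-I&0\end{smallmatrix}\right]$ and
$\left[\begin{smallmatrix}0&I\\I&0\end{smallmatrix}\right]$.
A matrix is \emph{hyperbolic} if none of its complex eigenvalues has modulus $1$.

A \emph{dominated splitting} for a $C^1$ diffeomorphism $f$ is a continuous invariant splitting $TM=E\oplus F$, with $E,F\ne0$, for which there are $C,\lambda>0$ such that
\begin{equation}\label{eq:dom}
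\|D_xf^kv\|\le Ce^{-\lambda k}\|D_xf^kw\|
\end{equation}
for all $x\in M$, all $k\ge0$ and all unit vectors $v\in E_x$, $w\in F_x$. The diffeomorphism is \emph{Anosov} if the splitting can be chosen so that $Df^k$ on $E$ and $Df^{-k}$ on $F$ contract at a uniform exponential rate.

\begin{theorem}[Main theorem]\label{thm:main}
In the setting of Notation \ref{nota}, let $\alpha$ be a volume preserving $C^1$ action of $\Gamma$ on $M$. Suppose that $\alpha(\gamma_0)$ admits a dominated splitting for some $\gamma_0\in\Gamma$. Then $\Gamma$ contains hyperbolic elements, and each of them acts as an Anosov diffeomorphism. Moreover, in all three cases $M$ is $C^1$ diffeomorphic to the $m$-torus.
\end{theorem}

This contains the main theorem of \cite{Lee}, which is Theorem 1.5 there, and excludes its infra-torus alternative. The volume is not assumed to be ergodic.

\subsection{Global rigidity of the action}

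The same proof gives the conjugacy, with no lifting hypothesis.

\begin{coro}\label{coro:main}
Under the hypotheses of Theorem \ref{thm:main}, $\alpha$ is $C^1$ conjugate to an affine action of $\Gamma$ on the $m$-torus.
\end{coro}

Corollary \ref{intro:coro} is the case \textbf{Sp}.

\subsection{Organization of the paper}

Section \ref{sec:pre} states the results that we quote. Section \ref{sec:aux} contains two lemmas about matrices. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, and Corollary \ref{coro:main} in Section \ref{sec:rig}.

\section{Preliminaries}\label{sec:pre}

\subsection{Settings}\label{sec:set}

The group $\SO(n,n)$ has two components. In the case \textbf{SO}, until the end of Section \ref{sec:main}, we replace $G$ by the double cover $\mathrm{Spin}(n,n)$ of its identity component $G^\circ$. We replace $\Gamma$ by the preimage of $\Gamma\cap G^\circ$, and $\gamma_0$ by a preimage of $\gamma_0^2$. An element of the cover is called hyperbolic if its image is. This does not affect Theorem \ref{thm:main}, since a diffeomorphism whose square is Anosov is itself Anosov. In every case $G$ is now connected, and is the group of real points of a simply connected almost simple algebraic group of real rank at least $2$.

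Let $V=\R^m$, with its standard basis $e_1,\dots,e_m$ and inner product. We need three facts about $G$. The first two are standard consequences of highest weight theory \cite{FH}.

\begin{enumerate}
\item[(F1)] Every nontrivial complex representation of the Lie algebra $\mathfrak g$ has dimension at least $m$.
\item[(F2)] Every nontrivial continuous homomorphism $G\to\GL(V)$ is conjugate to the defining representation or to its inverse transpose. Both are irreducible over $\Cbb$ and have determinant $1$.
\end{enumerate}
Let $\mathcal R$ consist of these two representations, or only of the first if they are conjugate.
\begin{enumerate}
\item[(F3)] For each $\pi\in\mathcal R$ there are $a,b\in G$ with
\begin{align*}
\pi(a)&=\diag(a_1,\dots,a_m), & &a_1=2,\quad 0<a_i\le1\text{ for }i\ge2,\\
\pi(b)&=\diag(b_1,\dots,b_m), & &0<b_i\ne1\text{ for all }i.
\end{align*}
\end{enumerate}
Indeed, $\pi(G)$ is $\SL(V)$ in the case \textbf{SL}. In the other cases it contains every matrix $\diag(t_1,\dots,t_n,t_1^{-1},\dots,t_n^{-1})$ with $t_i>0$. From here on the proof of Theorem \ref{thm:main} does not distinguish the three cases.

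We write $\gamma x$ for $\alpha(\gamma)(x)$. Fix a continuous Riemannian metric on $M$ that induces the invariant volume. A \emph{frame} at $x$ is a linear isomorphism $\sigma\colon V\to T_xM$. It is \emph{unimodular} if $|\det\sigma|=1$. A \emph{coframe} is a $V$-valued $1$-form $\theta=(\theta_1,\dots,\theta_m)$ that is an isomorphism on each tangent space.

\subsection{Cocycle superrigidity}

We use Zimmer's theorem \cite{Zim} in the form given by Fisher and Margulis, applied to the derivative cocycle. Their integrability hypothesis holds because each $D\gamma$ is bounded.

\begin{theorem}[{\cite[Theorem 1.5]{FM}}]\label{thm:csr}
Let $\Gamma$ act on $M$ by $C^1$ diffeomorphisms, and let $\nu$ be an ergodic invariant Borel probability measure. There are a continuous homomorphism $\pi\colon G\to\GL(V)$, a compact group $K<\GL(V)$ commuting with $\pi(G)$, and a measurable field of frames $\sigma$ such that
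\[
D_x\gamma\,\sigma(x)\in\sigma(\gamma x)\,\pi(\gamma)K
\]
for all $\gamma\in\Gamma$ and $\nu$-almost every $x$.
\end{theorem}

After multiplying $\sigma$ by a constant matrix, we may assume that $\pi$ is trivial or belongs to $\mathcal R$. In the second case $K\subset\{\pm I\}$ by Schur's lemma.

\subsection{The theorems of Borel and Moore}

\begin{theorem}[Borel \cite{Bor}]\label{thm:borel}
In a continuous finite dimensional real representation of $G$, every $\Gamma$-invariant subspace is $G$-invariant.
\end{theorem}

\begin{theorem}[{Moore \cite{Moo}; see \cite[Section 2.2]{Zim}}]\label{thm:moore}
Suppose that $a\in G$ generates an unbounded subgroup. In a continuous unitary representation of $G$, every vector fixed by $a$ is fixed by $G$.
\end{theorem}

\subsection{Forms of low regularity}

Exterior derivatives are taken in the sense of distributions. We recall two standard facts.

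\begin{lem}\label{lem:weak}
Let $\zeta$ be a $1$-form on a possibly disconnected manifold.
\begin{enumerate}
\item If $\zeta$ and $d\zeta$ are in $L^2$ and $f$ is a $C^1$ diffeomorphism, then $d(f^*\zeta)=f^*d\zeta$.
\item If $\zeta$ is continuous and $d\zeta=0$, then $\zeta$ is locally the differential of a $C^1$ function.
\end{enumerate}
\end{lem}

\begin{proof}
(1) For smooth $\zeta$, approximate $f$ by smooth maps in the $C^1$ topology. In general, a partition of unity and mollification give smooth forms $\zeta_k$ with $\zeta_k\to\zeta$ and $d\zeta_k\to d\zeta$ in $L^2$, and $f^*$ is bounded on $L^2$.

(2) On a coordinate ball the mollifications of $\zeta$ are closed and converge uniformly. Their primitives vanishing at the center therefore converge in $C^1$.
\end{proof}

\section{Auxiliary lemmas for SL, Sp, and SO}\label{sec:aux}

The first lemma takes the place of the general position arguments in \cite{Lee}.

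\begin{lem}\label{lem:alg}
Let $\pi\in\mathcal R$ and let $p\in\End(V)$ be nonscalar. Then the matrices $\pi(\gamma)p\,\pi(\gamma)^{-1}$, $\gamma\in\Gamma$, generate $\End(V)$ as a unital algebra.
\end{lem}

\begin{proof}
The algebra they generate is invariant under conjugation by $\pi(\Gamma)$, hence by $\pi(G)$, by Theorem \ref{thm:borel}. Let $\mathcal A$ be its complexification. The radical $J$ of $\mathcal A$ is $G$-invariant and nilpotent, so $JV_{\Cbb}$ is a proper $G$-invariant subspace of $V_{\Cbb}$. Thus $J=0$, and $\mathcal A$ is a product of matrix algebras by Wedderburn's theorem.

The connected group $G$ preserves each factor. Since $p$ is not scalar, Schur's lemma shows that $G$ acts nontrivially on some factor $M_k(\Cbb)$. The automorphism group of this factor is $\mathrm{PGL}(k,\Cbb)$, so we obtain a nonzero homomorphism $\mathfrak g\to\mathfrak{sl}(k,\Cbb)$. By (F1), $k\ge m$. Hence $\dim\mathcal A\ge m^2$.
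\end{proof}

The second lemma is well known. The recurrence argument goes back to Selberg \cite{Sel}.

\begin{lem}\label{lem:hyp}
The lattice $\Gamma$ contains a hyperbolic element.
\end{lem}

\begin{proof}
Let $G$ act on $V_{\Cbb}$ by the defining representation, and take $b$ from (F3). Write $v=v^-+v^+$ according to the coordinates that $b$ contracts and expands. Let $U$ be a neighborhood of the identity with $\|u-I\|<1/2$ for all $u\in UU^{-1}$. By Poincar\'e recurrence on $G/\Gamma$, the set $U^{-1}b^kU$ meets $\Gamma$ for arbitrarily large $k$. So $\Gamma$ contains a conjugate of $b^ku$ with $u\in UU^{-1}$.

Suppose that $b^kuv=zv$ with $|z|=\|v\|=1$. Then $\|v^-\|=\|b^k(uv)^-\|$ and $\|(uv)^+\|=\|b^{-k}v^+\|$. Both are less than $1/4$ once $k$ is large, independently of $u$ and $v$. This gives
\[
1=\|v\|\le\|v^-\|+\|(uv)^+\|+\|v-uv\|<1.
\]
Hence $b^ku$ is hyperbolic for large $k$.
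\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Let $TM=E\oplus F$ be the dominated splitting of $f=\alpha(\gamma_0)$, and let $s$ be the rank of $E$. Let $P(x)$ be the projection onto $E_x$ along $F_x$. Its translates $P_\gamma$, defined by
\[
P_\gamma(\gamma x)=D_x\gamma\;P(x)\,(D_x\gamma)^{-1},
\]
are continuous sections of $\End(TM)$.

In Section \ref{sec:meas} we show that each $P_\gamma$ is a constant matrix in the superrigidity frame. In Section \ref{sec:cont} we show that the unimodular frames in which the $P_\gamma$ have these matrices form a double cover of $M$ with an equivariant coframe. In Section \ref{sec:closed} we prove that this coframe is closed, and in Section \ref{sec:M} we integrate it.

\subsection{The splitting in the measurable frame}\label{sec:meas}

Given a representation $\pi$ on $V$, write $V=\bigoplus_tV_t$, where $V_t$ is the largest $\pi(\gamma_0)$-invariant subspace on which all eigenvalues have modulus $e^t$. We use the notation $V_{\le t}$, $V_{>t}$ and $V_{\ge t}$ for the corresponding partial sums.

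Call $\pi$ \emph{admissible} if $\dim V_{\le t}=s$ for some $t$. In that case let $p^\pi$ be the projection onto $V_{\le t}$ along $V_{>t}$, and put
\[
p^\pi_\gamma=\pi(\gamma)\,p^\pi\,\pi(\gamma)^{-1}.
\]
The matrix $p^\pi$ depends only on $\pi$. Since $0<s<m$, it is not scalar, and the trivial representation is not admissible.

\begin{lem}\label{lem:meas}
Let $\nu$, $\pi$ and $\sigma$ be as in Theorem \ref{thm:csr}. Then $\pi$ is admissible, and
\[
\sigma(x)\,p^\pi_\gamma\,\sigma(x)^{-1}=P_\gamma(x)
\]
for all $\gamma\in\Gamma$ and $\nu$-almost every $x$.
\end{lem}

\begin{proof}
For $v\ne0$ put $\chi_\pm(v)=\lim_{k\to\pm\infty}\frac1k\log\|\pi(\gamma_0)^kv\|$. Then $\chi_+(v)$ is the largest, and $\chi_-(v)$ the smallest, $t$ for which $v$ has a nonzero component in $V_t$.

By Poincar\'e recurrence, for almost every $x$ there are sequences $k\to+\infty$ and $k\to-\infty$ along which $\sigma(f^kx)$ and its inverse are bounded. Along them, Theorem \ref{thm:csr} gives
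\[
\tfrac1k\log\|D_xf^k\,\sigma(x)v\|\longrightarrow\chi_\pm(v).
\]
Put $E'=\sigma(x)^{-1}E_x$ and $F'=\sigma(x)^{-1}F_x$. Apply \eqref{eq:dom} to $f^{|k|}$, at $x$ when $k>0$ and at $f^kx$ when $k<0$. We find that $\chi_\pm(v)<\chi_\pm(w)$ for all nonzero $v\in E'$ and $w\in F'$.

Let $t$ be the maximum of $\chi_+$ on $E'$. Then $E'\subset V_{\le t}$ and $F'\cap V_{\le t}=0$, so $E'=V_{\le t}$. In the same way $F'=V_{\ge t'}$, where $t'$ is the minimum of $\chi_-$ on $F'$. Since $V=E'\oplus F'$, we get $F'=V_{>t}$.

Thus $\pi$ is admissible and $\sigma p^\pi\sigma^{-1}=P$ almost everywhere. In particular $\pi$ is nontrivial, so $D_x\gamma\,\sigma(x)=\pm\sigma(\gamma x)\pi(\gamma)$. The formula for $P_\gamma$ follows.
\end{proof}

\subsection{Continuity of the frame}\label{sec:cont}

\begin{prop}\label{prop:cont}
There are $\pi\in\mathcal R$, a possibly disconnected double cover $N\to M$ with deck involution $\iota$, a lift of the action to $N$, and a continuous coframe $\theta$ on $N$ such that
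\[
\iota^*\theta=-\theta,\qquad \gamma^*\theta=\pi(\gamma)\theta\quad\text{for all }\gamma\in\Gamma.
\]
\end{prop}

\begin{proof}
For each admissible $\pi\in\mathcal R$, consider the closed subset
\[
N_\pi=\{(x,\sigma):\ |\det\sigma|=1,\ \ \sigma p^\pi_\gamma=P_\gamma(x)\sigma\text{ for all }\gamma\in\Gamma\}
\]
of the vector bundle $q\colon\Hom(V,TM)\to M$.

\emph{Each $N_\pi$ is compact.} By Lemma \ref{lem:alg}, each matrix unit $e_ie_j^*$ is a noncommutative polynomial in finitely many $p^\pi_\gamma$. For $(x,\sigma)\in N_\pi$, the map $\sigma e_ie_j^*\sigma^{-1}$ is the same polynomial in the $P_\gamma(x)$, so its norm is bounded independently of $(x,\sigma)$. This norm equals $\|\sigma e_i\|\,\|e_j^*\sigma^{-1}\|$. Hence $\|\sigma\|\,\|\sigma^{-1}\|$ is bounded on $N_\pi$. Unimodularity gives $\|\sigma^{-1}\|\ge1$, so $\|\sigma\|$ is bounded.

\emph{The sets $q(N_\pi)$ cover $M$.} Rescale the frames in Lemma \ref{lem:meas} to be unimodular. This shows that the closed set $\bigcup_\pi q(N_\pi)$ has full measure for every ergodic invariant probability measure. By ergodic decomposition it has full volume, so it is $M$.

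\emph{The frame over a point is unique up to sign.} Let $(x,\sigma)\in N_\pi$ and $(x,\sigma')\in N_{\pi'}$. Then $B=\sigma'^{-1}\sigma$ satisfies
\[
Bp^\pi_\gamma B^{-1}=p^{\pi'}_\gamma\quad\text{for all }\gamma\in\Gamma.
\]
By Lemma \ref{lem:alg}, these equations determine $B$ up to a scalar. They are also satisfied by $\pi'(\delta)B\pi(\delta)^{-1}$ for each $\delta\in\Gamma$. So the line $\R B$ is $\Gamma$-invariant, and hence $G$-invariant by Theorem \ref{thm:borel}. As $G$ has no nontrivial characters, $B$ intertwines $\pi$ and $\pi'$. Therefore $\pi=\pi'$ and $B$ is scalar. Since $|\det B|=1$, we get $\sigma'=\pm\sigma$.

The finitely many closed sets $q(N_\pi)$ thus partition the connected manifold $M$, and one of them is all of $M$. Put $N=N_\pi$ for this $\pi$, and $\iota(x,\sigma)=(x,-\sigma)$. The involution $\iota$ is free, and the continuous bijection $N/\iota\to M$ is a homeomorphism by compactness. So $q\colon N\to M$ is a double cover. Give $N$ the smooth structure pulled back from $M$, and define
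\[
\gamma(x,\sigma)=\bigl(\gamma x,\ D_x\gamma\;\sigma\,\pi(\gamma)^{-1}\bigr),
\qquad
\theta_{(x,\sigma)}=\sigma^{-1}\circ Dq.
\]
This action preserves $N$, because $\alpha$ preserves volume, $\det\pi=1$, and $D_x\gamma$ conjugates $P_\delta(x)$ to $P_{\gamma\delta}(\gamma x)$. It is continuous and covers $\alpha$, so it is $C^1$. The coframe $\theta$ is continuous, and the two identities follow from its definition.
\end{proof}

\subsection{Closedness of the coframe}\label{sec:closed}

The element $a$ of (F3) multiplies the first coordinate form by $2$, and multiplies no coordinate $2$-form by more than $2$. We can therefore average a $1$-form and its exterior derivative simultaneously under $\frac12a^*$. Since $a$ need not lie in $\Gamma$, we do this on the suspension.

\begin{prop}\label{prop:closed}
Let $\Gamma$ act by $C^1$ diffeomorphisms on a possibly disconnected $m$-manifold $N$. Let $\pi\in\mathcal R$, and let $\theta$ be a continuous coframe with $\gamma^*\theta=\pi(\gamma)\theta$ for all $\gamma\in\Gamma$. Then $d\theta=0$.
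\end{prop}

\begin{proof}
Let $X$ be the quotient of $G\times N$ by $(g,y)\sim(g\gamma^{-1},\gamma y)$. It is a bundle over $G/\Gamma$ with fiber $N$. The group $G$ acts on $X$ by left multiplication, and maps fibers to fibers by $C^1$ diffeomorphisms. Haar measure and the $\Gamma$-invariant volume $|\theta_1\wedge\dots\wedge\theta_m|$ give a finite $G$-invariant measure on $X$. By the hypothesis on $\theta$, the formula $\Theta_{(g,y)}=\pi(g)\theta_y$ defines a coframe along the fibers of $X$, and
\[
h^*\Theta=\pi(h)\Theta\qquad\text{for all }h\in G.
\]

Let $\Omega^1$ and $\Omega^2$ be the Hilbert spaces of fiberwise forms
\[
\eta=\sum_iu_i\,\Theta_i,\qquad \omega=\sum_{i<j}w_{ij}\,\Theta_i\wedge\Theta_j,
\]
with coefficients in $L^2(X)$. Write $d\eta=\omega$ if this holds on almost every fiber. This defines an unbounded operator from $\Omega^1$ to $\Omega^2$ with three properties.
\begin{enumerate}
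\item[(i)] \emph{Its graph is closed.} An $L^2$ convergent sequence has a subsequence converging in $L^2$ on almost every fiber, and distributional derivatives pass to the limit.
\item[(ii)] \emph{Its domain is dense.} Identify $X$ with $\mathcal D\times N$, where $\mathcal D\subset G$ is a Borel fundamental domain. The domain contains the forms $\mathbf 1_S(g)\zeta(y)$, with $S\subset\mathcal D$ Borel and relatively compact in $G$, and $\zeta$ a smooth $1$-form on $N$. These span a dense subspace, since over each such $S$ the norm defined by $\Theta$ is uniformly comparable to a fixed Riemannian norm on $N$.
\item[(iii)] \emph{It commutes with $h^*$ for every $h\in G$.} This is Lemma \ref{lem:weak}(1).
\end{enumerate}

Take $a$ and $b$ from (F3). For $u\in L^2(X)$, let $\bar u$ be its orthogonal projection to the $G$-invariant functions. By Theorem \ref{thm:moore} these are exactly the $a$-invariant functions. Von Neumann's mean ergodic theorem therefore gives
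\[
\frac1\ell\sum_{k=0}^{\ell-1}u\circ a^k\longrightarrow\bar u\qquad\text{in }L^2(X).
\]

Now let $d\eta=\omega$, with coefficients as above. Applying $2^{-k}(a^k)^*$ and using (iii), we get
\[
d\Bigl(\sum_i\bigl(\tfrac{a_i}2\bigr)^k(u_i\circ a^k)\,\Theta_i\Bigr)
=\sum_{i<j}\bigl(\tfrac{a_ia_j}2\bigr)^k(w_{ij}\circ a^k)\,\Theta_i\wedge\Theta_j.
\]
All the ratios $a_i/2$ and $a_ia_j/2$ lie in $(0,1]$, and they can equal $1$ only when $i=1$. Average over $0\le k<\ell$ and let $\ell\to\infty$. The terms with ratio less than $1$ tend to zero, and the others converge by the mean ergodic theorem. By (i),
\[
d(\bar u_1\Theta_1)=\sum_{j\ge2}c_j\,\Theta_1\wedge\Theta_j,
\]
where each $c_j$ is either $\bar w_{1j}$ or $0$, and so is $G$-invariant.

Apply $b_1^{-1}b^*$ to this identity. The form $\bar u_1\Theta_1$ is unchanged, while $c_j$ is multiplied by $b_j\ne1$. Hence every $c_j$ vanishes. We have shown that
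\[
d(\bar u_1\Theta_1)=0\qquad\text{for every $\eta$ in the domain of $d$.}
\]

Since $X$ has finite measure, $\Theta_1\in\Omega^1$. By (ii) we may let $\eta\to\Theta_1$. Then $\bar u_1\to1$ in $L^2(X)$, and (i) gives $d\Theta_1=0$. By (iii), the functionals $\xi\in V^*$ with $d(\xi\circ\Theta)=0$ form a $G$-invariant subspace. It is nonzero, so it is all of $V^*$. Restricting to a typical fiber gives $d(\pi(g)\theta)=0$ for some $g$, and hence $d\theta=0$.
\end{proof}

\subsection{Identifying the manifold $M$}\label{sec:M}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $\pi$, $N$, $\iota$ and $\theta$ from Proposition \ref{prop:cont}, and let $N_0$ be a component of $N$. By Proposition \ref{prop:closed} and Lemma \ref{lem:weak}(2), $\theta$ is locally the differential of a $C^1$ map to $V$. By the inverse function theorem these maps give a $C^1$ atlas, and its transition maps are locally translations.

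In this atlas $N_0$ is a compact flat Riemannian manifold with parallel orthonormal coframe $\theta$. It is complete, so its universal cover is $V$, with $\theta$ lifting to the standard coframe. The deck transformations preserve this coframe, so they are translations. We obtain a lattice $\Lambda<V$ and a $C^1$ diffeomorphism $N_0\cong V/\Lambda$ that carries $\theta$ to the standard coframe.

Suppose that $N=N_0$. Since $\iota^*\theta=-\theta$, the map $\iota$ has the form $v\mapsto c-v$, and it fixes the class of $c/2$. This is impossible, as $\iota$ is free. So $N$ has two components, and $N_0\to M$ is a diffeomorphism. Thus $M$ is $C^1$ diffeomorphic to $V/\Lambda$.

Under the identification $M=N_0$, the map $\alpha(\gamma)$ is the restriction of $\gamma$ or of $\iota\circ\gamma$. Therefore
\begin{equation}\label{eq:affine}
\alpha(\gamma)\text{ is an affine map of $V/\Lambda$ with linear part }\pm\pi(\gamma).
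\end{equation}
If $\gamma$ is hyperbolic, then so is $\pm\pi(\gamma)$, and this affine map is Anosov. The Anosov property is preserved by $C^1$ conjugacy. Finally, hyperbolic elements exist by Lemma \ref{lem:hyp}.
\end{proof}

\section{Global rigidity}\label{sec:rig}

We return to the groups $G$ and $\Gamma$ of Notation \ref{nota}.

\begin{proof}[Proof of Corollary \ref{coro:main}]
By \eqref{eq:affine}, the normal subgroup $\Gamma\cap G^\circ$ acts affinely on $M=V/\Lambda$. This settles the cases \textbf{SL} and \textbf{Sp}. For the remaining elements in the case \textbf{SO} we use a classical argument; compare \cite{AP}.

Let $\delta\in\Gamma$, and choose a hyperbolic $\gamma\in\Gamma\cap G^\circ$. The map $\alpha(\delta)$ conjugates $\alpha(\gamma)$ to $\alpha(\delta\gamma\delta^{-1})$. These two maps are affine, with hyperbolic linear parts $L$ and $L'$. Lift $\alpha(\delta)$ to a map $v\mapsto Bv+u(v)$ of $V$, with $B$ linear and $u$ continuous and $\Lambda$-periodic. Since $u$ is bounded, the conjugacy equation gives $BL=L'B$, and then shows that $u\circ\alpha(\gamma)-L'u$ is constant. So $L'$ maps the bounded set $\{u(v)-u(w):v,w\in V\}$ onto itself. As $L'$ is hyperbolic, this set is $\{0\}$. Hence $u$ is constant and $\alpha(\delta)$ is affine.
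\end{proof}

\begin{rmk}
For $C^\infty$ actions, \cite[Section 5]{Lee} also deduces smoothness of the conjugacy from known results on tori, such as \cite{BRHW}. That step is separate from the main theorem, and we do not reprove it.
\end{rmk}

\end{document}
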